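# Expansion casts a shadow: entangling surfaces in AdS wormholes with de Sitter interiors, without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischetti, Marolf and Wall showed that no extremal surface can span a plane-symmetric AdS wormhole whose interior inflates forever. We prove a local statement that needs neither symmetry nor a de Sitter boundary: under the null energy condition, no Hubeny-Rangamani-Takayanagi (HRT) surface has a past-trapped region in its future. In a flat de Sitter patch, any amount of subsequent inflation exceeding $\ln 2$ e-folds already excludes HRT surfaces. It follows that they never enter the past of a de Sitter boundary, and never span a wormhole blocked by one, whatever its topology. Non-minimal spanning surfaces can exist, but we bound their area and obtain an exact formula for the mutual information between arbitrary regions of the two boundaries. We also prove the conjectured absence of closed extremal surfaces in the thin-shell examples of Fischetti, Marolf and Wall. Those examples turn out to violate the null energy condition, so we construct a smooth wormhole that obeys it and still has no closed extremal surface.

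## 1 Introduction

In the AdS/CFT correspondence, much of what is known about how a CFT encodes bulk geometry comes from entanglement. At leading order, the entropy of a boundary region $A$ is

$$S(A)=\frac{\mathrm{Area}(X)}{4G_N},\tag{1.1}$$

where $X$ is the HRT surface [1, 2]. This is an extremal surface homologous to $A$, characterized in Wall's maximin construction [3] by having least area on some Cauchy slice. Whether such surfaces can reach an inflating region behind a horizon [4] is a basic question for the holography of cosmology.

Fischetti, Marolf and Wall (FMW) [5] studied two-sided wormholes containing a piece $\mathscr I$ of de Sitter future infinity. Assuming planar translation symmetry, they showed that no extremal surface runs from one end to the other, so that finite regions on opposite boundaries share no mutual information at leading order. Their proof finds a point where the edge of the surface's future meets $\mathscr I$, and derives a contradiction from focusing. It needs inflation to last forever, and it needs part of $\mathscr I$ to lie outside that future. The second requirement can fail for compact cross sections. Indeed, we will exhibit a spherical wormhole that is spanned by an extremal surface.

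The purpose of this paper is to remove both requirements. Call a compact spatial region *past-trapped* if the past-directed light rays leaving it converge, as they do for a super-Hubble ball in an expanding universe. Our main result is that **no HRT surface has a past-trapped region in its future**. No symmetry, topology or late-time behavior is assumed.

As a consequence, no HRT surface enters the past of $\mathscr I$. If the inflating region blocks a wormhole between two compact boundaries, then whenever $A\cup B$ has an HRT surface the mutual information is

$$I(A,B)=\max\{0,\;S(A)+S(B)-S(\bar A)-S(\bar B)\}.\tag{1.2}$$

Here $A$ and $B$ are arbitrary regions on opposite boundaries, and bars denote complements within each boundary. We also show, with no existence assumption, that no extremal surface can give a larger value.

Several earlier results are close to ours. Chruściel, Galloway and Ling [6] proved without symmetry that a closed weakly trapped surface is invisible from $\mathscr I$, provided its causal future omits part of $\mathscr I$. Their examples show that the proviso is necessary, and our main concern is the case where it fails. The barriers of [7] constrain families of extremal surfaces obtained by continuous deformation, and [8] gives shadow criteria in terms of throat and bulge areas. Auzzi et al. [9] found evidence, in spherical three-dimensional geometries, that HRT surfaces avoid expanding bubbles. Theorem 2 below proves this for smooth bubbles lying to the past of a de Sitter boundary. The homology condition in the presence of such boundaries is discussed in [10]; like FMW, we impose no condition at $\mathscr I$. Our method of joining the light sheet of an extremal surface to a horizon is adapted from the connected wedge theorem of May, Penington and Sorce [11].

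Section 2 gives definitions and two smooth examples. Section 3 proves the main theorem, and section 4 applies it to wormholes. Section 5 treats the conjecture of FMW that some wormholes have no surface computing the entropy of an entire boundary. We close in section 6. Appendix A explains why new examples are needed.

## 2 Smooth AdS-dS-wormholes

### 2.1 Definitions

The bulk is smooth, has dimension $d+1$, and obeys the null convergence condition $R_{ab}k^ak^b\ge0$ for null $k$. For Einstein gravity this is the null energy condition (NEC). We write $n=d-1\geq1$.

Following [12], fix a Cauchy slice of the AdS boundary and let $M$ be the set of bulk points spacelike to it. We assume $M$ is globally hyperbolic. A *slice* is a smooth spacelike Cauchy surface of $M$.

A *cut* is a smooth, properly embedded hypersurface $X$ of a slice $\Sigma_0$ that is the common boundary of two open sets, with $\Sigma_0=a\sqcup X\sqcup\bar a$. It is a cut for $A$ if $a$ reaches the AdS boundary along $A$. It is *extremal* if both null expansions vanish. An extremal cut is an *HRT surface* if $\Sigma_0$ can be chosen so that no modification of $a$ within a compact set lowers the area of its boundary.

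To avoid presupposing that HRT surfaces exist, we define

$$4G_N\,S(A)=\sup_{\Sigma}\ \inf_{\mathcal R\subset\Sigma}\ \mathrm{Area}(\partial\mathcal R),\tag{2.1}$$

where $\mathcal R$ reaches the AdS boundary along $A$. This is the extended maximin entropy of [5]. It is subadditive and invariant under taking complements, since both properties hold on each slice. It agrees with (1.1) whenever an HRT surface exists [3].

Regions with rough boundaries of finite area are allowed as competitors, since they can be smoothed at arbitrarily small cost [13]. Only the entropy inequalities of section 4.2 compare divergent areas. There we use a common cutoff, as in [3].

A *de Sitter boundary* is a connected future boundary $\mathscr I$ attached to $M$ on which $\Omega^2g$ extends as a smooth Lorentzian metric, with $\Omega=0$ and $d\Omega$ timelike on $\mathscr I$. Attaching it to $M$ encodes its causal separation from the AdS boundary.

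Fix a smooth timelike vector field on $M\cup\mathscr I$, and let $\pi$ be the projection onto $\Sigma_0$ along its flow lines. We say that $\mathscr I$ *blocks* the wormhole if it contains a connected set $D$ such that every path in a slice between different AdS boundaries meets a flow line ending on $D$. In a symmetric wormhole $D$ can be one symmetry orbit. A surface *spans* the wormhole if one of its components reaches two different AdS boundaries.

### 2.2 Two examples

Take $n\ge2$ and consider blocks with metric

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_n^2 .\tag{2.2}$$

For null $k$, the contraction $R_{ab}k^ak^b$ is a non-negative multiple of

$$R^\theta{}_\theta-R^t{}_t=\frac{q'}{2r^n},\qquad q=r^{n+2}\left(\frac{f-1}{r^2}\right)'.\tag{2.3}$$

So the NEC holds exactly when $q$ is non-decreasing. Constant $q$ gives the Schwarzschild-(A)dS metrics.

**Example I.** Start from Schwarzschild-de Sitter, whose function $f$ has zeros $r_b<r_c$. Keep two consecutive black holes and the cosmological region between them. In the two outer static regions, replace $f$ by $f+Cr^2w(r)$. Here $w$ is smooth and vanishes up to some $r_1\in(r_b,r_c)$, while $r^{n+2}w'$ is non-decreasing, positive beyond $r_1$, and eventually constant.

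The NEC holds by (2.3), and nothing changes near the black hole horizons. Since $f/r^2$ is bounded below on $r\geq r_b$, for large $C$ the new function is positive for all $r>r_b$ and is Schwarzschild-AdS at large $r$. The result is a time-symmetric wormhole blocked by $\mathscr I$, a smooth version of the domain wall geometries in [4, 10].

The equator of its time-symmetric slice is the fixed set of two reflections, and so is totally geodesic. It is an extremal cut that spans the wormhole. The theorem of FMW therefore cannot extend to all extremal surfaces in general wormholes.

**Example II.** Choose smooth functions $s_\pm(r)\ge-1$ that vanish to infinite order at $r=1$ and equal $-1$ for small and for large $r$. Let them coincide and be negative on $(0,1)$. Take $s_-<0$ for $r>1$, and take $s_+$ positive on $(1,2)$ and negative beyond $2$. Define

$$\frac{f_\pm(r)}{r^2}=2(n-1)\int_1^r\frac{dy}{y^{n+2}}\int_1^y\rho^{\,n-2}s_\pm(\rho)\,d\rho .\tag{2.4}$$

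Then $q'=2(n-1)r^{n-2}(1+s_\pm)\ge0$, so the NEC holds.

The functions $f_\pm$ agree and are negative on $(0,1)$. For $r>1$, the function $f_-$ is negative and eventually Schwarzschild-de Sitter. The ratio $f_+/r^2$ rises from zero and then decreases to a limit, which is positive if $s_+$ is large enough on $(1,2)$. Then $f_+$ is positive for $r>1$ and eventually Schwarzschild-AdS.

Take a white hole block $0<r<1$, with $r$ increasing to the future. It has two future horizons, each covered by a chart

$$ds^2=-f\,du^2-2\,du\,dr+r^2d\Omega_n^2 .\tag{2.5}$$

Continue through one horizon with $f_+$, into an AdS exterior. Continue through the other with $f_-$, into a cosmological block that ends on $\mathscr I$. Attach a mirror copy of the white hole and exterior to the second past horizon of the cosmological block.

This gives a smooth wormhole blocked by $\mathscr I$, whose slices cross five blocks in the order exterior, white hole, cosmology, white hole, exterior. As in the examples of [5], the future horizons of the exteriors are Cauchy horizons. We return to this spacetime in section 5.

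## 3 No HRT surfaces before a past-trapped region

A *past-trapped region* is a compact, acausal, spacelike hypersurface $K\subset M$ with smooth nonempty boundary $\sigma$, such that the past-directed outward null normal to $\sigma$ has strictly negative expansion. The goal of this section is the following result.

**Theorem 1.** *If $X$ is an HRT surface, then $I^+(X)$ contains no past-trapped region.*

The idea is to remove the past of $K$ from the homology region. The surface lost in this way has more area than the surface gained.

### 3.1 Cutting the wedge

We use standard causal theory [14]. Let $C$ be a spacelike hypersurface with boundary that is compact or is closed in a slice. Then $J^\pm(C)$ is closed. Every point of $J^\pm(C)$ outside $I^\pm(C)\cup C$ lies on a null geodesic leaving $\partial C$ orthogonally and pointing away from $C$. The same holds for a cut, with both null normals allowed. A causal curve with a corner can be deformed to a timelike one, as can a normal null geodesic continued past a focal point.

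For a spacelike $n$-surface with null normal $\ell$, write $e(s,\lambda)=\exp_s(\lambda\ell)$. Let $j(s,\lambda)$ be the factor by which the area element has changed along this geodesic. The vector $\partial_\lambda e$ is null and orthogonal to the Jacobi fields. Hence any smooth map $\xi\mapsto e(s(\xi),\lambda(\xi))$ of an $n$-manifold has area element

$$j(s,\lambda)\,|s^*dA|,\tag{3.1}$$

whatever the function $\lambda(\xi)$. By the Raychaudhuri equation, $j$ is non-increasing up to the first focal point if the initial expansion is zero. It is strictly decreasing if the initial expansion is negative.

Now let $X\subset\Sigma_0$ be any extremal cut, and put $b=\bar a\cup X$. The closed and open wedges of $a$ are

$$W=M\setminus\big(I^+(b)\cup I^-(b)\cup\bar a\big),\qquad W^\circ=M\setminus\big(J^+(b)\cup J^-(b)\big).\tag{3.2}$$

For $x\in X$, let $c_x$ be the causal curve formed by the past and future normal null geodesics from $x$ that point toward $a$. Every point of $W\setminus W^\circ$ lies on some $c_x$. If $y\in c_x\cap W$, there is no focal point between $x$ and $y$, so the area factor $j_X$ at $y$ is at most $1$.

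Let $K\subset I^+(b)$ be past-trapped and put $P=I^-(K)$. The closed set $W\setminus P$ contains every causal curve whose endpoints it contains. Call a relatively open and closed subset $O\subset W\setminus P$ a *piece*, and define

$$X_O=\{x\in X:\ c_x\text{ meets }O\}.$$

Each $c_x$ meets $W\setminus P$ in a connected set, so disjoint pieces have disjoint $X_O$.

**Lemma.** *For every piece $O$ and every slice $\Sigma$,*

$$\mathrm{Area}\big(\partial(O\cap\Sigma)\big)\le\mathrm{Area}(X_O).\tag{3.3}$$

*If $X\cap P$ is nonempty, then on the original slice*

$$\mathrm{Area}(a\cap\partial P)<\mathrm{Area}(X\cap P)<\infty .\tag{3.4}$$

*Proof.* The boundary of $O\cap\Sigma$ in $\Sigma$ is contained in $Y_1\cup Y_2$, where

$$Y_1=(O\cap\Sigma)\setminus W^\circ,\qquad Y_2=O\cap\Sigma\cap W^\circ\cap\partial P .$$

Each $c_x$ crosses $\Sigma$ at a single point $\phi(x)$. Put $X_1=\phi^{-1}(Y_1)\subset X_O$. Then $\phi(X_1)=Y_1$, and (3.1) gives $\mathrm{Area}(Y_1)\le\mathrm{Area}(X_1)$. It remains to bound the area of $Y_2$ by that of a subset of $X_O\setminus X_1$.

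Let $e_\sigma(s,\lambda)$ be the past-directed outward geodesics from $\sigma$, and let $\lambda_\Sigma(s)$ be the parameter at which they cross $\Sigma$. Since $K$ is disjoint from $W$, every point of $Y_2$ has the form $y(s)=e_\sigma(s,\lambda_\Sigma(s))$ with $\lambda_\Sigma(s)>0$. Let $Z\subset\sigma$ be the set of all such $s$. For $s\in Z$ the segment from $s$ to $y(s)$ lies in $\partial P$ and has no interior focal point. By (3.1),

$$\mathrm{Area}(Y_2)\le\int_Z j_\sigma\big(s,\lambda_\Sigma(s)\big)\,dA .\tag{3.5}$$

Write $e_X(x,\mu)$, $\mu>0$, for the future half of $c_x$. Let $\Gamma$ be the set of quadruples $(s,\lambda,x,\mu)$ with $s\in Z$, $0<\lambda<\lambda_\Sigma(s)$ and $\mu>0$ such that

$$z:=e_\sigma(s,\lambda)=e_X(x,\mu)\in W .\tag{3.6}$$

This set pairs the generators of the two null hypersurfaces. We need four of its properties.

*(i) Every $s\in Z$ occurs.* The segment from $s$ to $y(s)$ starts in $I^+(b)$ and ends in $W^\circ$. It avoids $J^-(b)$, since otherwise $y(s)\in J^-(b)$. Its last point $z$ in the closed set $J^+(b)$ is therefore an interior point of the segment and a limit of points of $W^\circ$. So $z\in W\setminus W^\circ$ and $z\notin J^-(b)$, which places $z$ on the future half of some $c_x$.

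*(ii) Every $x$ that occurs lies in $P$ and in $X_O\setminus X_1$.* The two geodesics are not tangent at $z$. If they were, $y(s)$ would be causally related to $x$, contradicting $y(s)\in W^\circ$. Hence each point of $c_x$ before $z$ is joined to $K$ by a causal curve with a corner, and lies in $P$. This applies to $x$. It also applies to $\phi(x)$, because $z$ lies to the future of $\Sigma$. Thus $x\notin X_1$. Finally, the segment from $z$ to $y(s)$ lies in $W\setminus P$, so $z\in O$ and $x\in X_O$.

*(iii) No $x$ occurs twice.* By (ii), $z$ is the first point of $c_x$ outside $P$, so $x$ determines $z$ and $\mu$. Suppose two of our geodesics from $\sigma$ passed through $z$ in different directions. Switching from one to the other at $z$ would put $y(s)$ in $P$, which is false. So their directions agree, and acausality of $K$ then determines $s$ and $\lambda$.

*(iv) $\Gamma$ is a Borel subset of a smooth $n$-manifold.* Since $z$ is not a focal point of $\sigma$, the map $e_\sigma$ locally parametrizes a smooth null hypersurface. The null geodesic $c_x$ is not tangent to its generator, and so crosses it transversally. By the implicit function theorem, the nearby solutions of $e_\sigma(s,\lambda)=e_X(x,\mu)$ are smoothly parametrized by $x$. This remains true if $z$ lies on a crease or caustic of the boundary of $W$.

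On this manifold, apply (3.1) to both descriptions of the map $z$. The result is $j_\sigma|s^*dA|=j_X|x^*dA|$. Let $X_2$ be the set of $x$ occurring in $\Gamma$. The area formula gives

$$\begin{aligned}\int_Z j_\sigma(s,\lambda_\Sigma)\,dA&\le\int_\Gamma j_\sigma(s,\lambda_\Sigma)\,|s^*dA|\le\int_\Gamma j_\sigma(s,\lambda)\,|s^*dA|\\&=\int_\Gamma j_X(x,\mu)\,|x^*dA|\le\mathrm{Area}(X_2).\end{aligned}\tag{3.7}$$

The first step uses (i), the second uses focusing from $\sigma$, and the last uses (iii) and $j_X\le1$. Together with (3.5) and (ii), this proves (3.3).

For (3.4), take $\Sigma=\Sigma_0$ and $O=W\setminus P$, so that $Y_2=a\cap\partial P$. We have $X_2\subset X\cap P$, which has finite area because $J^-(K)\cap\Sigma_0$ is compact. If $Y_2$ has positive area, the second inequality in (3.7) is strict, because $j_\sigma$ is strictly decreasing. If $Y_2$ has zero area, (3.4) holds because $X\cap P$ is open in $X$ and nonempty. ∎

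*Proof of theorem 1.* Let $\Sigma_0$ be a slice on which $X$ is minimal, and suppose that $K\subset I^+(X)$ is past-trapped. Then $K\subset I^+(b)$, and $X\cap P$ is nonempty. The region $(a\cup X)\setminus P$ differs from $a\cup X$ only within a compact set. Its boundary is contained in $(X\setminus P)\cup(a\cap\partial P)$. By (3.4) it has strictly smaller area than $X$, a contradiction. ∎

### 3.2 A finite amount of expansion suffices

By theorem 1, if the future of a point contains a past-trapped region, then no HRT surface of any boundary region passes through that point.

Suppose, for example, that the bulk contains a flat cosmological patch $ds^2=\alpha(\eta)^2(-d\eta^2+d\vec x^{\,2})$, whose constant-time surfaces are acausal in $M$. A ball of comoving radius $\rho$ at time $\eta_1$ is past-trapped when $\rho\,\alpha'/\alpha>1$. A point at time $\eta_0$ is therefore excluded if the patch contains its future light cone up to a time $\eta_1$ with

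$$(\eta_1-\eta_0)\,\frac{\alpha'(\eta_1)}{\alpha(\eta_1)}>1 .\tag{3.8}$$

For $N$ e-folds of de Sitter expansion, the left side is $e^N-1$, so $N>\ln2$ is enough. Acceleration is not required. For dust in four dimensions $\alpha\propto\eta^2$, and growth of the scale factor by more than a factor of $4$ is enough. These are open conditions, so they survive small inhomogeneous perturbations that respect the NEC.

The theorem can be nearly sharp. Consider the two-sided BTZ black hole with unit AdS and horizon radii and boundary circumference $2w$. Let $A$ and $B$ be facing half circles at time $-T$. The past interior has metric

$$ds^2=-d\rho^2+\sin^2\!\rho\,dt^2+\cos^2\!\rho\,dx^2,\qquad-\tfrac{\pi}{2}<\rho<0 .$$

The two spanning geodesics cross $t=0$ at $\sin\rho=-\tanh T$. Light sent from there along $x$ covers a distance $\int d\rho/\cos\rho=T$ before reaching $\rho=0$. For $T>w/2$, the future of the geodesics thus contains a thin annulus around the circle, and this annulus is past-trapped. Theorem 1 says that they cannot form the HRT surface. The actual transition [15] occurs at $\cosh T=\sinh(w/2)$, that is, at $T=w/2-O(e^{-w})$.

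## 4 Spanning surfaces exist, but never dominate

We now return to spacetimes with a de Sitter boundary. Near a compact smooth domain $\mathcal U\subset\mathscr I$, use coordinates $(\tau,p)$ with $\tau=\Omega$ and $p\in\mathscr I$ constant along flow lines. Write $\mathcal U_\tau=\{\tau\}\times\mathcal U$.

In this neighborhood, causal curves have bounded coordinate speed and $\tau$ is monotonic along them. So for small $\tau$, the surface $\mathcal U_\tau$ is spacelike and acausal, and it lies to the future of a given slice $\Sigma_0$. Past-directed causal curves from it all cross a fixed compact part of some level set of $\tau$. Hence $J^-(\mathcal U_\tau)\cap\Sigma_0$ stays within a fixed compact set as $\tau\to0$.

Moreover, $\mathcal U_\tau$ is past-trapped for small $\tau$. Indeed, its past-directed outward normal $\ell$, normalized by $\ell(\tau)=1$, has expansion

$$\theta=\hat\theta-n/\tau ,\tag{4.1}$$

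where the expansion $\hat\theta$ in the metric $\Omega^2g$ is bounded.

### 4.1 No HRT surfaces in the past of $\mathscr I$

**Theorem 2.** *No HRT surface meets $I^-(\mathscr I)$. If $\mathscr I$ blocks the wormhole, no HRT surface spans it.*

*Proof.* If $X$ meets $I^-(\mathscr I)$, the open set $I^+(X)$ contains a neighborhood of a point of $\mathscr I$. It then contains $\mathcal U_\tau$ for a small ball $\mathcal U$ and all small $\tau$, contradicting theorem 1. A spanning component would meet a flow line ending on $\mathscr I$, and so would meet $I^-(\mathscr I)$. ∎

The cross sections may be compact or not, and the first statement also covers spacetimes with a single AdS boundary. In particular, the spanning surface of example I is not minimal on any slice.

Extremal surfaces that are not minimal are also strongly constrained.

**Theorem 3.** *Let $X$ be any extremal cut. Either $X$ avoids $I^-(\mathscr I)$, or $I^+(X)$ contains all of $\mathscr I$ except a discrete set.*

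*Proof.* Suppose $p_0\in\mathscr I\cap I^+(X)$. Let $\mathcal U$ be any compact, connected smooth domain with $p_0$ in its interior, and put

$$F_\tau=\{p\in\mathcal U:(\tau,p)\in I^+(X)\}.$$

The relative boundary of $F_\tau$ lies on normal null geodesics from a fixed compact set $X_0\subset X$, at or before their first focal points. There are two such geodesics for each point of $X_0$. Each crosses $\mathcal U_\tau$ at most once, and does so transversally. By (3.1), the physical area of this boundary is at most $2\,\mathrm{Area}(X_0)$.

In the conformal metric of $\mathscr I$, that area is $O(\tau^n)$. The relative isoperimetric inequality on $\mathcal U$ [13] then gives

$$\min\{\mathrm{Vol}(F_\tau),\ \mathrm{Vol}(\mathcal U\setminus F_\tau)\}\le C\tau^{n+1}.\tag{4.2}$$

For small $\tau$, the set $F_\tau$ contains a fixed ball about $p_0$. So it is $\mathcal U\setminus F_\tau$ that obeys this bound.

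Now let $p$ be an interior point of $\mathcal U$ outside $I^+(X)$. Then $I^-(p)$ is disjoint from $I^+(X)$, so $\mathcal U\setminus F_\tau$ contains a ball about $p$ of radius proportional to $\tau$. Given $m$ such points, these balls are disjoint for small $\tau$. Their total volume is at least $mc\,\tau^{n+1}$, with $c>0$ depending only on $\mathcal U$. Hence $m\le C/c$. Every compact subset of $\mathscr I$ lies in the interior of such a $\mathcal U$, which completes the proof. ∎

For closed surfaces, [6] gives the corresponding alternative for the causal future $J^+(X)$. The new information, needed below, is the discreteness of the exceptional set. That set can be nonempty, as the equator of de Sitter space shows [6].

The proof uses only compactness of the part of $X$ lying to the past of $\mathcal U$, and not that $X$ divides a slice. It therefore recovers the theorem of FMW, in which the future of the surface has bounded extent along a planar $\mathscr I$. It does so without translation symmetry and without their assumption of a piecewise $C^2$ light cone.

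### 4.2 Implications for entanglement

Suppose there are $k\ge2$ compact, connected AdS boundaries, and that $\mathscr I$ blocks the wormhole with $D$ compact. Let $A_i$ be any region of the $i$th boundary, and let $\bar A_i$ be its complement in that boundary.

**Theorem 4.** *Every extremal cut $X$ for $A=\bigcup_iA_i$ satisfies*

$$\frac{\mathrm{Area}(X)}{4G_N}\ \ge\ \min\Big\{\sum_iS(A_i),\ \sum_iS(\bar A_i)\Big\}\ \ge\ S(A).\tag{4.3}$$

*In particular, if $A$ has an HRT surface, then $S(A)$ equals the middle expression.*

*Proof.* The second inequality follows from subadditivity and invariance under complements. For the first, enlarge $D$ to a compact, connected smooth domain. We begin by finding a past-trapped $K\subset I^+(b)$ whose projection $\pi(K)$ separates the AdS boundaries from one another.

Suppose $X$ avoids $I^-(\mathscr I)$. Then the connected set $\pi(D)$ lies in $a$ or in $\bar a$. After exchanging $a,A_i$ with $\bar a,\bar A_i$ if necessary, it lies in $\bar a$. We take $K=D_\tau$ for small $\tau$.

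Otherwise, by theorem 3, only finitely many points near $D$ lie outside $I^+(X)$. Choose a thin collar

$$D'=\{p\in\mathscr I:\ \epsilon_1\le\mathrm{dist}(p,D)\le\epsilon_2\}$$

that avoids them. By compactness, $K=D'_\tau$ lies in $I^+(X)$ for small $\tau$. A path between two AdS boundaries must reach $\pi(D)$, and so must cross $\pi(K)$.

In either case, a point on a flow line through $K$ lies in $P$ or in $J^+(K)\subset I^+(b)$. So $W\setminus P$ contains no such point. Let $\Sigma_i$ be the component of $\Sigma_0\setminus\pi(K)$ that reaches the $i$th boundary. Then

$$O_i=(W\setminus P)\cap\pi^{-1}(\Sigma_i)$$

are disjoint pieces.

On every slice $\Sigma$, the region $O_i\cap\Sigma$ agrees with $W\cap\Sigma$ near the $i$th boundary and avoids the other boundaries. It is thus a competitor for $A_i$. Near the AdS boundary, (3.3) is the usual comparison of $X$ with its representative on $\Sigma$ [3], so the cutoff enters only in the usual way.

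The right side of (3.3) does not depend on $\Sigma$. Hence (2.1) gives $4G_NS(A_i)\le\mathrm{Area}(X_{O_i})$. The sets $X_{O_i}$ are disjoint, and summing over $i$ proves (4.3). ∎

For $k=2$ this is (1.2). The mutual information vanishes precisely when $S(A)+S(B)\le S(\bar A)+S(\bar B)$, and otherwise it is fixed by one-sided entropies. In example I, for instance, two hemispheres have no mutual information, even though a spanning extremal surface joins them. For general $k$, the inflating region behaves like a single vertex of a tensor network, which a minimal cut must assign wholly to one side.

## 5 No total entropy surfaces, symmetric or otherwise

The entropy of an entire compact boundary would be computed by a closed extremal surface. FMW found wormholes with no symmetric surface of this kind, and conjectured that there are no others. We now rule out the others by a maximum principle.

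Consider a warped product $g=g_Q+r^2\gamma$, where $Q$ is two-dimensional and $\gamma$ is a metric on an $n$-dimensional fiber. Let $U,V$ be null coordinates on $Q$ that increase to the future. Write $\theta_V=-n\,g(\nabla V,\nabla r)/r$ for the expansion of the fibers along future-directed rays of constant $V$, and define $\theta_U$ likewise.

**Theorem 5.** *Suppose that $\theta_V<0$ wherever $V>V_0$, that $\theta_U<0$ wherever $U>U_0$, and that $\theta_U,\theta_V\ge0$ everywhere else. Then every closed, connected, spacelike extremal $n$-surface lies in a single fiber, on which $\theta_U=\theta_V=0$.*

*Proof.* Since $\nabla V$ is a null gradient, the Hessian of $V$ along $Q$ is a multiple of $dV^2$. Including the fiber directions,

$$\nabla\nabla V=h\,dV^2-\frac{\theta_V}{n}\,r^2\gamma$$

for some function $h$. Write $g_Q=-\psi\,dV$, with $\psi$ a one-form, and let $\mathcal D$ denote the gradient along the extremal surface $X$. The trace of $r^2\gamma$ over $X$ is $n+\psi(\mathcal DV)$. Because the mean curvature vanishes, $\Delta_XV$ is the trace of the Hessian over $X$. Therefore

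$$\Delta_XV-\beta\cdot\mathcal DV=-\theta_V\tag{5.1}$$

for a smooth vector field $\beta$ on $X$.

At a maximum of $V$ on $X$, the left side is non-positive, so $\theta_V\ge0$ there. Thus $V\le V_0$ throughout $X$, and likewise $U\le U_0$. It follows that $\theta_V\ge0$ on all of $X$. The strong maximum principle [16], applied at a minimum of $V$, shows that $V$ is constant. Then (5.1) gives $\theta_V=0$. The same argument applies to $U$. ∎

In example II, let $V=V_0$ and $U=U_0$ be the past horizons of the two exteriors. Ingoing rays contract in the exteriors. Everywhere else, $r$ is non-decreasing along both families of rays. The two expansions never vanish together, since $r$ is a coordinate in (2.5). Thus **example II is a smooth wormhole that obeys the NEC and contains no closed extremal surface at all.** The HRT prescription assigns no entropy to either of its boundaries.

The toroidal Vaidya wormholes in section 4.1 of [5] have the same pattern of signs, and FMW showed that none of their fibers is extremal. If the infalling matter is switched on at a finite advanced time, their metrics are smooth apart from null shells, across which they are Lipschitz. In this setting we take extremal surfaces to be $C^{1,1}$, with mean curvature vanishing almost everywhere.

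The proof above extends to these surfaces. It uses $V$ only near an extreme level set and on one side of it, where $V$ can be chosen $C^{1,1}$. Equation (5.1) then has bounded coefficients, and the strong maximum principle holds for such equations ([16], theorem 9.6). Applied at a maximum above $V_0$, it would put $X$ in a level set with $\theta_V<0$, which is impossible. Applied at the minimum, it makes $V$ constant, and similarly for $U$. This proves the conjecture of FMW for these geometries.

## 6 Discussion

We have shown that an HRT surface cannot have a past-trapped region in its future. By time reversal, it cannot have a future-trapped region in its past. The exclusion of spanning surfaces found in [5] thus holds for HRT surfaces without symmetry, and for any topology. Example I shows that the restriction to minimal surfaces is necessary, and theorem 4 shows that the remaining extremal surfaces cannot increase the mutual information.

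If inflation ends, theorem 1 still excludes HRT surfaces from every point followed by enough expansion. They may, however, cross the wormhole at later times, as FMW argued for their regulated geometries. We therefore claim (1.2) only when $\mathscr I$ is present. All of our results are classical, and we have not treated quantum extremal surfaces.

The examples of [5] are those cited in [12] for the failure of HRT surfaces to exist. In view of appendix A, example II puts that failure on a footing consistent with the NEC. It relies on degenerate horizons and is finely tuned, and its stress tensor is not derived from a matter Lagrangian. We leave open whether the failure can be generic, and whether it can occur with planar symmetry when the NEC holds.

## A Null shells and the null energy condition

A null shell with no current has surface stress tensor $S^{ab}=\mu k^ak^b+p\,\sigma^{ab}$, where $k$ is its generator and $\sigma^{ab}$ is the inverse transverse metric [17]. Let $e$ be a unit transverse vector, and let $N$ be the null vector orthogonal to the transverse directions with $N\cdot k=-1$. The vector $\ell=k+\epsilon e+\tfrac12\epsilon^2N$ is null for every $\epsilon$, and

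$$S_{ab}\ell^a\ell^b=\tfrac14\mu\,\epsilon^4+p\,\epsilon^2 .\tag{A.1}$$

So the NEC requires $\mu\ge0$ and $p\ge0$ separately. The condition $\mu+p\ge0$ used in [5] is weaker. In particular, the parameters in equation (2.6) of [5] give $\mu=-p\neq0$, which violates the NEC.

No other choice of gluing function repairs this. Let $\lambda$ and $F(\lambda)$ be future-increasing affine parameters of a generator, measured on the past and future sides of the shell respectively. The pressure is determined by the jump in the inaffinity of $k=\partial_\lambda$ [17]:

$$p=-\frac{1}{8\pi G_N}\frac{F''}{F'} .\tag{A.2}$$

The NEC thus requires $F$ to be concave.

In [5], the past side of the shell is a Schwarzschild-AdS white hole. There the generator reaches the edge of $\mathscr I$ at finite $\lambda$, at or before the bifurcation surface. The future side is the de Sitter patch, where reaching that edge takes infinite affine parameter. So $F$ diverges to $+\infty$ at a finite argument and cannot be concave. The pressure is therefore negative somewhere. This affects the explicit examples of [5], but not its general argument against spanning surfaces.
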